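\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{notas}[teo]{Notations}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Preal}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\pausa}{\medskip\noindent}
\newcommand{\EOE}{\hfill$\triangle$}

\begin{document}

\title{Permanents of correlation matrices with prescribed corank:\\ sharp lower bounds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

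\begin{abstract}
Let $A$ be an $n\times n$ complex correlation matrix. By a theorem of Marcus $\per A\geq 1$, and it is an old problem to decide how much larger the permanent must be when $A$ is singular. We solve the dimension-free form of this problem for every corank: if $\dim\ker A=r$ then $\per A\geq (e/2)^r$, and this bound is optimal for each $r$. More precisely, for $r\leq n/2$ the least permanent of a correlation matrix of order $n$ and corank $r$ is $(e/2)^r\exp(\Theta(r^2/n))$. We also show that $\per A\geq (e/2)^{\delta(A)}$ for every correlation matrix $A$, where $\delta(A)$ is the squared Frobenius distance from the identity to the diagonal rescalings of $A$. The proof analyzes the minimizers of the difference between the logarithm of the permanent and an explicit potential. As applications, we sharpen the inequalities for products of linear forms and of complex Gaussian variables when the factors are linearly dependent.
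\end{abstract}

\noindent AMS subject classification: 15A15, 15A45, 42C15, 60E15.

\noindent Keywords: permanent, correlation matrix, corank, products of linear forms, scalable frames.

\tableofcontents

\section{Introduction}

A complex $n\times n$ matrix $A=(a_{ij})$ is a correlation matrix if it is positive semidefinite and all its diagonal entries are $1$. Equivalently, $A$ is the Gram matrix of $n$ unit vectors. Its permanent is
\[
\per A=\sum_{\sigma\in S_n}\ \prod_{i=1}^n a_{i\sigma(i)}\,.
\]
Marcus \cite{Mar} proved that $\per A\geq 1$, with equality only if the vectors are orthonormal. Thus linear relations among the vectors force the permanent up, and one would like to know by how much. That is, one would like to understand the numbers
\[
\mu(n,r)=\min\{\per A:\ A\text{ is an $n\times n$ correlation matrix},\ \dim\ker A\geq r\}\,,\qquad 0\leq r<n\,.
\]

\pausa
Grone and Pierce \cite{GP} showed that $\per A\geq\frac1n\sum_{i,j}|a_{ij}|^2$. This gives $\mu(n,r)\geq n/(n-r)$, which for $r=1$ had been conjectured by Grone and Merris \cite{GM}. However, this bound tends to $1$ whenever $r=o(n)$. Pierce conjectured that $\mu(n,1)$ is attained at the Gram matrix $Y_n$ of the vertices of a regular simplex, and Frenzen and Fischer \cite{FF} proved that $\per Y_n\to e/2$. At the other end of the range, Pate \cite{Pate} found the best lower bound, $n!/2^{n-1}$, for real correlation matrices of rank two. See \cite{Wan} for a survey of permanental inequalities.

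\pausa
A different source of lower bounds is the representation of $\per A$ as a Gaussian moment, combined with Jensen's inequality. Estimates of this type appear in the work of Pappas and R\'ev\'esz \cite{PR} on polarization constants, and in the approximation algorithm of Anari, Gurvits, Oveis Gharan and Saberi \cite{AGGS}. They lose a factor that is exponential in $n$, so they are suited to matrices of small rank. The recent solution \cite{Chol} of Chollet's conjecture uses a refinement in which the factors of the Gaussian moment are first replaced by other radial functions. We do not know how to obtain the optimal dependence on the corank from these methods.

\pausa
In this paper we prove that
\begin{equation}\label{eq intro}
\Big(\frac e2\Big)^{r}\,e^{\,r^2/(400\,n)}\ \leq\ \mu(n,r)\ \leq\ \Big(\frac e2\Big)^{r}\,e^{\,6\,r^2/n}\,,
\end{equation}
where the lower bound holds for all $r<n$ and the upper bound for $r\leq n/2$. Hence $(e/2)^r$ is the best lower bound for the permanent that depends only on the corank $r$, and \eqref{eq intro} also gives the order of the first correction. We obtain as well an optimal bound in terms of the smallest eigenvalue and its multiplicity. We do not compute $\mu(n,r)$ exactly for fixed $n$. In particular, for $r=1$ our result confirms the limiting value predicted by Pierce, but not his conjecture in each order.

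\pausa
Our argument is variational. We damp the off-diagonal entries of $A$, using one parameter for each index, and minimize the logarithm of the permanent minus a comparison potential. At a minimizer, the first order conditions bound from above the relative change of the permanent when an index is deleted. On the other hand, a positivity argument in the space of polynomials bounds a weighted sum of these changes from below. The two estimates are compatible only at points where the potential vanishes.

\pausa
The contents are arranged as follows. Section \ref{sec prel} fixes the notation, recalls the description of permanents by products of linear forms, and treats the simplex. Section \ref{sec min} studies the minimizers described above. It relies on an inequality for two linear factors, whose proof is postponed to Section \ref{sec app} (Appendix). The main results are proved in Section \ref{sec main}, and in Section \ref{sec appl} we apply them to frames and Gaussian products.

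\section{Preliminaries}\label{sec prel}

\subsection{Preliminaries from matrix analysis}

{\bf Notations and terminology}. We write $\I_n=\{1,\dots,n\}$ and $\uno=(1,\dots,1)$, and we let $\cC_n$ be the set of $n\times n$ complex correlation matrices. Given $t\in\R^n$, $D_t$ is the diagonal matrix with diagonal $t$. The Frobenius norm is $\|\cdot\|_2$, and $A(i|j)$ is obtained from $A$ by deleting row $i$ and column $j$. The empty matrix has permanent $1$. Sums written $\sum_{i\neq j}$ run over ordered pairs. We shall use Schur's theorem that the entrywise product of positive semidefinite matrices is positive semidefinite.

\begin{fed}\label{def basic}
Let $A\in\cC_n$.
\begin{enumerate}
\item For $t\in[0,1]^n$, the {\it damped matrix} is $A(t)=D_t^{1/2}AD_t^{1/2}+I-D_t\in\cC_n$.
\item The {\it deletion ratios} of $A$ are $\nu_i(A)=1-\per A(i|i)/\per A$, for $i\in\I_n$.
\item We set
\[
\delta(A)=\min_{z\in\R^n_{\geq0}}\|D_z^{1/2}AD_z^{1/2}-I\|_2^2
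=\min_{z\in\R^n_{\geq0}}\Big(\sum_{i\neq j}|a_{ij}|^2z_iz_j+\sum_i(1-z_i)^2\Big)\,.
\]
Since $\rk (D_z^{1/2}AD_z^{1/2})\leq\rk A$, we have $\delta(A)\geq\dim\ker A$. \EOE
\end{enumerate}
\end{fed}

\pausa
The polynomial $\per A(t)=\sum_\sigma\prod_{\sigma(i)\neq i}t_i\,a_{i\sigma(i)}$ is affine in each $t_i$, and setting $t_i=0$ turns it into $\per A(t)(i|i)$. Therefore
\begin{equation}\label{eq deriv}
t_i\,\frac{\partial}{\partial t_i}\log\per A(t)=\nu_i(A(t))\,.
\end{equation}

\subsection{Permanents and products of linear forms}

Let $\cP=\C[\zeta_1,\dots,\zeta_d]$, with the inner product (linear in the first argument) for which the monomials are orthogonal and $\|\zeta^\gamma\|^2=\gamma!$. This is the $L^2$ inner product of the standard complex Gaussian measure, so it is invariant under unitary changes of variables. For linear forms $\ell_i,\ell_i'$ we have the classical identity
\begin{equation}\label{eq wick}
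\langle \ell_1\cdots\ell_n\,,\ \ell_1'\cdots\ell_n'\rangle=\per\big(\langle\ell_i,\ell_j'\rangle\big)_{i,j\in\I_n}\,,
\end{equation}
which follows by multilinearity from the case of coordinate forms.

\pausa
Given a linear form $\ell$ with $\|\ell\|=1$, let $\Pi_\ell$ be the orthogonal projection onto $(\ell\,\cP)^\perp$. If $\ell=\zeta_1$, then $\Pi_\ell$ is the substitution $\zeta_1=0$.

\begin{lem}\label{lem one}
If $\ell$ is a linear form with $\|\ell\|=1$ and $f\in\cP$, then
\[
\|\ell f\|^2-\|f\|^2\ \geq\ \|f\|^2-\|\Pi_\ell f\|^2\ \geq\ 0\,.
\]
\end{lem}
\begin{proof}
We can assume that $\ell=\zeta_1$. Write $f=\sum_k f_k$, where $f_k$ collects the monomials of degree $k$ in $\zeta_1$. The two differences are $\sum_k k\,\|f_k\|^2$ and $\sum_{k\geq1}\|f_k\|^2$, respectively.
\end{proof}

\pausa
Together with Eq. \eqref{eq wick}, the lemma shows that $\nu_i(A)\geq0$ for $A\in\cC_n$, and it gives Marcus' inequality $\per A\geq1$.

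\subsection{The regular simplex}

For $m\geq2$, let $Y_m\in\cC_m$ have all its off-diagonal entries equal to $-1/(m-1)$. Its kernel is spanned by $\uno$. For $\tau=1$, the limit in the next lemma is due to Frenzen and Fischer \cite{FF}.

\begin{lem}\label{lem simplex}
For $0<\tau\leq1$ we have $\per Y_m(\tau\uno)\to e^\tau/(1+\tau)$ as $m\to\infty$. Moreover, $\per Y_m\leq\frac e2\,e^{3/m}$ for every $m\geq2$.
\end{lem}
\begin{proof}
Let $\beta=\tau/(m-1)$ and $c=(1+\beta)/\beta\geq m$. Then $Y_m(\tau\uno)=(1+\beta)I-\beta J$, where $J$ is the all-ones matrix. Hence
\[
\per Y_m(\tau\uno)=\sum_{k=0}^m\binom mk k!\,(1+\beta)^{m-k}(-\beta)^k=(1+\beta)^m\int_0^\infty\Big(1-\frac xc\Big)^m e^{-x}\,dx\,.
\]
The integral over $[c,\infty)$ has modulus $e^{-c}\,m!/c^m\leq e^{-m}/2$. The integral over $[0,c]$ tends to $1/(1+\tau)$ by dominated convergence, and $(1+\beta)^m\to e^\tau$. This proves the first claim.

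If $\tau=1$ then $c=m$, the integral over $[0,c]$ is at most $1/2$, and $(1+\beta)^m\leq e^{m/(m-1)}$. The second claim follows because $\frac1{m-1}+e^{-m}\leq\frac3m$.
\end{proof}

\section{Minimizers of a penalized permanent}\label{sec min}

Throughout this section $A\in\cC_n$ is fixed and $b_{ij}=|a_{ij}|^2$. We shall construct a potential $\Phi:[0,1]^n\to\R_{\geq0}$ and describe the minimizers of $t\mapsto\log\per A(t)-\theta\,\Phi(t)$, for $0<\theta<1$.

\subsection{On an inequality for two linear factors}

The decimal coefficients in the next statement, and in the rest of the paper, are exact rational numbers.

\begin{teo}\label{teo two}
Let $\ell,\ell'$ be linear forms of norm $1$ and let $a=\langle\ell,\ell'\rangle$. Then, for every $q\in\cP$,
\[
-\Preal\big(a\,\langle\Pi_\ell(\ell'q)\,,\,\Pi_{\ell'}(\ell q)\rangle\big)\ \geq\ |a|^2\Big(2.7\,\big(\|\ell q\|^2+\|\ell'q\|^2\big)-4.4\,\|\ell\ell'q\|^2\Big)\,.
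\]
\end{teo}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{A lower bound for the deletion ratios}

\begin{pro}\label{pro ratios}
Let $t\in[0,1]^n$ and $\nu_i=\nu_i(A(t))$. For all $c_1,\dots,c_n\geq0$,
\[
\sum_i(1+t_i)\,\nu_i\ \geq\ \sum_{i\neq j}c_ic_j\,t_it_j\,b_{ij}\big(1-2.7\,(\nu_i+\nu_j)\big)-\sum_i t_i\,(c_i-1)^2\,.
\]
\end{pro}
\begin{proof}
Choose linear forms with $\langle\ell_i,\ell_j\rangle=A(t)_{ij}$. Put
\[
p=\ell_1\cdots\ell_n\,,\qquad p_i=p/\ell_i\,,\qquad u_i=\Pi_{\ell_i}p_i\,,\qquad P=\|p\|^2=\per A(t)\,.
\]
The matrix $M=D_t^{1/2}AD_t^{1/2}$ is positive semidefinite, has diagonal $t$, and agrees with $A(t)$ off the diagonal. By Eq. \eqref{eq wick}, $\langle p_i,p_j\rangle=\per A(t)(i|j)$. Expanding $\per A(t)$ along row $i$ gives
\begin{equation}\label{eq laplace}
\sum_{j:\,j\neq i}M_{ij}\,\langle p_i,p_j\rangle=P-\|p_i\|^2=P\,\nu_i\,.
\end{equation}

Let $v_i=p_i-c_iu_i$. If $j\neq i$ then $\ell_i$ divides $p_j$, so $u_i\perp p_j$. Hence
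\[
\langle v_i,v_j\rangle=\langle p_i,p_j\rangle+c_ic_j\,\langle u_i,u_j\rangle\qquad\text{for } i\neq j\,.
\]
On the diagonal, Lemma \ref{lem one} yields
\[
\|v_i\|^2=\|p_i\|^2-\|u_i\|^2+(c_i-1)^2\|u_i\|^2\leq P\,\big(\nu_i+(c_i-1)^2\big)\,.
\]
By Schur's theorem, $\sum_{i,j}M_{ij}\langle v_i,v_j\rangle\geq0$. Using Eq. \eqref{eq laplace} we obtain
\[
0\leq P\sum_i\big((1+t_i)\nu_i+t_i(c_i-1)^2\big)+\sum_{i\neq j}c_ic_j\,\Preal\big(M_{ij}\langle u_i,u_j\rangle\big)\,.
\]
Finally, apply Theorem \ref{teo two} to $\ell_i,\ell_j$ and $q=p/(\ell_i\ell_j)$. It says that
\[
-\Preal\big(M_{ij}\langle u_i,u_j\rangle\big)\geq t_it_j\,b_{ij}\,P\,\big(2.7\,(2-\nu_i-\nu_j)-4.4\big)\,,
\]
and the last factor equals $1-2.7\,(\nu_i+\nu_j)$.
\end{proof}

\subsection{The comparison potential}

\begin{fed}
For $\sigma,s,t\in[0,1]$ let
\[
G(\sigma)=\int_0^1\frac{x\,dx}{1+\sigma x}\qquad\text{and}\qquad\Gamma(s,t)=s\,t\,G\Big(\frac{s+t}2\Big)\,.
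\]
Thus $\Gamma(s,s)=s-\log(1+s)$. We also fix the constants
\[
g=\Gamma(1,1)=\log(e/2)=0.30685\ldots\qquad\text{and}\qquad\kappa=0.31>g\,.\eqno{\triangle}
\]
\end{fed}

\begin{lem}\label{lem gamma}
Let $s,t\in[0,1]$ and $\sigma=(s+t)/2$. Then:
\begin{enumerate}
\item $\Gamma$ is a positive semidefinite kernel, and $0\leq\Gamma\leq g$.
\item $(1+s)\,s\,\partial_s\Gamma(s,t)+(1+t)\,t\,\partial_t\Gamma(s,t)\leq st$.
\item $s\,\partial_s\Gamma(s,t)\leq\Gamma(s,t)-0.6\,t\,\big(s\,G(\sigma)\big)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
1. For each $x\geq0$, the kernel
\[
\big(1+x(s+t)/2\big)^{-1}=\int_0^\infty e^{-v}\,e^{-vxs/2}\,e^{-vxt/2}\,dv
\]
is positive semidefinite, and hence so is $\Gamma$. In particular $\Gamma(s,t)^2\leq\Gamma(s,s)\Gamma(t,t)\leq g^2$.

\pausa
2. Differentiating $\sigma^2G(\sigma)=\sigma-\log(1+\sigma)$ gives $(1+\sigma)(2G+\sigma G')=1$. The left hand side of item 2 is therefore
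\[
st\Big(2(1+\sigma)\,G(\sigma)+\frac{s+s^2+t+t^2}2\,G'(\sigma)\Big)=st\Big(1+\frac{(s-t)^2}4\,G'(\sigma)\Big)\,,
\]
and $G'<0$.

\pausa
3. Since $s\,\partial_s\Gamma=\Gamma+\frac12\,s^2t\,G'(\sigma)$, it suffices to show that $-G'\geq1.2\,G^2$. Consider the probability densities $\varphi_\sigma(x)=x/\big((1+\sigma x)\,G(\sigma)\big)$ on $[0,1]$, so that $-G'(\sigma)/G(\sigma)^2=\int_0^1\varphi_\sigma^2$. The quotient $\varphi_\sigma/\varphi_1$ is non-decreasing. Thus $\varphi_\sigma-\varphi_1$ has integral zero, and it is first non-positive and then non-negative. As $\varphi_\sigma+\varphi_1$ is increasing, we get $\int_0^1(\varphi_\sigma-\varphi_1)(\varphi_\sigma+\varphi_1)\geq0$. Hence
\[
\int_0^1\varphi_\sigma^2\ \geq\ \int_0^1\varphi_1^2=\frac{3/2-2\log2}{(1-\log2)^2}=1.207\ldots\qedhere
\]
\end{proof}

\begin{fed}\label{def phi}
For $t\in[0,1]^n$ and $z\in\R^n_{\geq0}$ let
\[
H(t,z)=\sum_{i\neq j}\Gamma(t_i,t_j)\,b_{ij}\,z_iz_j+\kappa\sum_i(1-z_i)^2\,,\qquad
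\Phi(t)=\min_{z\in\R^n_{\geq0}}H(t,z)\,.\eqno{\triangle}
\]
\end{fed}

\pausa
The full matrix $(\Gamma(t_i,t_j)\,b_{ij})_{i,j}$ is positive semidefinite by Schur's theorem, and its diagonal entries are at most $g<\kappa$. So $H(t,\cdot)$ is strictly convex and has a unique minimizer $z(t)$. It lies in $[0,1]^n$, because $H$ increases with $z_i$ for $z_i\geq1$. By uniqueness and compactness, $z(t)$ is continuous in $t$, and then so is $\Phi$.

\subsection{Structure of the minimizers}

\begin{notas}\label{not min}
Fix $0<\theta<1$ and a minimizer $t\in[0,1]^n$ of $\log\per A(\cdot)-\theta\,\Phi(\cdot)$. We write:
\begin{enumerate}
\item $\nu_i=\nu_i(A(t))$, \ $z=z(t)$ \ and \ $x_i=z_i(1-z_i)\in[0,\frac14]$.
\item $w_{ij}=b_{ij}z_iz_j$ for $i\neq j$, and $w_{ii}=0$.
\item $m_i=\sum_j t_j\,w_{ij}$ \ and \ $S=\sum_{i,j}t_it_j\,w_{ij}$. \EOE
\end{enumerate}
\end{notas}

\begin{lem}\label{lem first}
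With the Notations \ref{not min}, the following hold:
\begin{enumerate}
\item $\sum_j\Gamma(t_i,t_j)\,w_{ij}=\kappa\,x_i$ for every $i\in\I_n$.
\item $\sum_i(1+t_i)\,\nu_i\leq\theta S$.
\item If $m_i=0$ then $\nu_i=0$. If $m_i>0$ then $\nu_i\leq2\kappa\,x_i-1.2\,\kappa^2x_i^2/m_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 is the condition $z_i\,\partial_{z_i}H(t,z)=0$.

Suppose that $t_i>0$, and let $t'$ be obtained from $t$ by lowering $t_i$. By minimality of $t$,
\[
\log\per A(t)-\log\per A(t')\leq\theta\,\big(\Phi(t)-\Phi(t')\big)\leq\theta\,\big(H(t,z(t'))-H(t',z(t'))\big)\,.
\]
Divide by $t_i-t_i'$ and let $t'\to t$. By Eq. \eqref{eq deriv} and the continuity of $z(\cdot)$,
\begin{equation}\label{eq first}
0\leq\nu_i\leq2\theta\sum_j t_i\,(\partial_1\Gamma)(t_i,t_j)\,w_{ij}\,.
\end{equation}
If $t_i=0$ then all three members vanish, so \eqref{eq first} holds for every $i$.

Multiply \eqref{eq first} by $1+t_i$, add over $i$ and symmetrize in $i,j$. Then item 2 follows from item 2 of Lemma \ref{lem gamma}.

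If $m_i=0$ then every $t_jw_{ij}$ is zero, and so is the sum in \eqref{eq first}. If $m_i>0$, put $G_{ij}=G((t_i+t_j)/2)$. Item 1 and the Cauchy--Schwarz inequality give
\[
\kappa^2x_i^2=\Big(\sum_jt_jw_{ij}\;t_iG_{ij}\Big)^2\leq m_i\sum_jt_jw_{ij}\,(t_iG_{ij})^2\,.
\]
The sum in \eqref{eq first} is non-negative, so we may drop the factor $\theta$ there. Item 3 now follows from item 3 of Lemma \ref{lem gamma}.
\end{proof}

\pausa
In particular $5.4\,\nu_i\leq2.7\,\kappa<1$, so we can define $k_i=(1-5.4\,\nu_i)^{1/2}>0$. The next lemma allows us to choose the coefficients $c_i$ in Proposition \ref{pro ratios}.

\begin{lem}\label{lem site}
With the Notations \ref{not min}, suppose that $k_i<z_i$ and let $\rho=k_i/z_i$. Then $m_i\,\rho^2\geq2(1-\rho)$.
\end{lem}
\begin{proof}
Since $k_i<1$ we have $\nu_i>0$. By Lemma \ref{lem first}, $m_i>0$, $x_i>0$ and
\[
k_i^2\ \geq\ 1-10.8\,\kappa\,x_i+6.48\,\kappa^2x_i^2/m_i\ \geq\ 1-3.35\,x_i+0.62\,x_i^2/m_i\,.
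\]
Put $y=1-z_i$, $s=y/z_i>0$ and $\varepsilon=1-\rho^2>0$. Dividing by $z_i^2=(1+s)^{-2}$ we get
\begin{equation}\label{eq site}
0\ \geq\ s^2-1.35\,s+\varepsilon+0.62\,y^2/m_i\,.
\end{equation}
Assume that the conclusion fails. Then
\[
\frac1{m_i}>\frac{\rho^2}{2(1-\rho)}\geq\frac1\varepsilon-\frac54\,,
\]
where the second inequality is equivalent to $(1-\rho)^2(1+2\rho)\geq0$. Also, $\varepsilon+0.62\,y^2/\varepsilon\geq1.57\,y$ by the arithmetic-geometric mean inequality. Hence \eqref{eq site} gives
\[
0\ \geq\ s^2-1.35\,s+1.57\,y-0.78\,y^2\,.
\]
Substitute $y=s/(1+s)$ and multiply by $(1+s)^2/s$:
\[
0\ \geq\ s^3+0.65\,s^2-0.91\,s+0.22=s\,\big(s-\tfrac12\big)^2+\big(1.65\,s^2-1.16\,s+0.22\big)\,.
\]
This is impossible, since the last quadratic has discriminant $1.3456-1.452<0$.
\end{proof}

\begin{teo}\label{teo struct}
With the Notations \ref{not min}, we have $S=0$, $z=\uno$ and $\Phi(t)=0$.
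\end{teo}
\begin{proof}
If $k_i\geq z_i$, set $c_i=1$ and $f_i=0$. Otherwise let $\rho_i=k_i/z_i$, and set $c_i=(2-\rho_i)/\rho_i$ and $f_i=1-\rho_i$, so that $(c_i-1)^2=4f_i^2/\rho_i^2$. By Lemma \ref{lem site}, in both cases
\[
f_i\geq0\,,\qquad c_ik_i\geq z_i(1+f_i)\qquad\text{and}\qquad(c_i-1)^2\leq2f_im_i\,.
\]
Notice that $1-2.7\,(\nu_i+\nu_j)=\frac12(k_i^2+k_j^2)\geq k_ik_j$. Thus Proposition \ref{pro ratios} gives
\[
\sum_i(1+t_i)\,\nu_i\ \geq\ \sum_{i,j}t_it_j\,w_{ij}\,(1+f_i+f_j)-2\sum_it_if_im_i=S\,.
\]
By item 2 of Lemma \ref{lem first} we get $S\leq\theta S$, so $S=0$.

Consequently $\Gamma(t_i,t_j)\,w_{ij}=0$ for all $i,j$, and item 1 of Lemma \ref{lem first} shows that every $z_i$ is $0$ or $1$. Let $L=\{j:z_j=1,\ t_j>0\}$. Since $S=0$, we have $a_{jl}=0$ for distinct $j,l\in L$. By Bessel's inequality, $\sum_{j\in L}b_{ij}\leq1$ for every $i$. If some $z_i$ were $0$, we would have
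\[
\partial_{z_i}H(t,z)=2\sum_{j\in L}\Gamma(t_i,t_j)\,b_{ij}-2\kappa\leq2(g-\kappa)<0\,,
\]
which contradicts the minimality of $z$. So $z=\uno$, and both sums in $H(t,z)$ vanish.
\end{proof}

\section{Sharp lower bounds for the permanent}\label{sec main}

\begin{pro}\label{pro comp}
For every $A\in\cC_n$ and every $t\in[0,1]^n$ we have $\log\per A(t)\geq\Phi(t)$.
\end{pro}
\begin{proof}
Let $0<\theta<1$. By Theorem \ref{teo struct} and Marcus' inequality, the continuous function $\log\per A(\cdot)-\theta\,\Phi(\cdot)$ is non-negative at its minimizers, and hence on all of $[0,1]^n$. Now let $\theta\to1$.
\end{proof}

\pausa
We can now state the main result.

\begin{teo}\label{teo main}
Let $A\in\cC_n$ and $0\leq r<n$.
\begin{enumerate}
\item $\per A\geq(e/2)^{\delta(A)}$.
\item If $\dim\ker A\geq r$, then $\per A\geq(e/2)^r\,e^{\,r^2/(400\,n)}$.
\item If $r\leq n/2$, then some real matrix in $\cC_n$ of corank $r$ has permanent at most $(e/2)^r\,e^{\,6r^2/n}$.
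\end{enumerate}
In particular, $\inf_n\mu(n,r)=(e/2)^r$ for every $r\geq1$, and the infimum is not attained.
\end{teo}
\begin{proof}
Let $M_z=D_z^{1/2}AD_z^{1/2}-I$. By Proposition \ref{pro comp} with $t=\uno$,
\begin{equation}\label{eq main}
\log\per A\ \geq\ \min_{z\in\R^n_{\geq0}}\Big(g\,\|M_z\|_2^2+(\kappa-g)\sum_i(1-z_i)^2\Big)\,.
\end{equation}
This proves item 1.

For item 2, let $\eta=\sum_i(1-z_i)$, so that the trace of $M_z$ is $-\eta$. Then $r$ of the eigenvalues of $M_z$ equal $-1$, and the remaining ones add up to $r-\eta$. By the Cauchy--Schwarz inequality, the expression in \eqref{eq main} is at least
\[
g\,r+\frac{g\,(r-\eta)^2+(\kappa-g)\,\eta^2}n\ \geq\ g\,r+\frac{g\,(\kappa-g)}\kappa\ \frac{r^2}n\,,
\]
and $g(\kappa-g)/\kappa>0.003>1/400$.

For item 3 we can assume that $r\geq1$. Let $m=\lfloor n/r\rfloor$, so that $m\geq2$ and $m\geq n/(2r)$. The direct sum of $r$ copies of $Y_m$ and an identity matrix of order $n-rm$ has corank $r$. By Lemma \ref{lem simplex}, its permanent is at most $(e/2)^re^{3r/m}\leq(e/2)^re^{6r^2/n}$.
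\end{proof}

\pausa
The same comparison covers invertible matrices.

\begin{teo}\label{teo eigen}
Let $0<\tau\leq1$. If the smallest eigenvalue of $A\in\cC_n$ is $1-\tau$ and it has multiplicity $r$, then
\[
\per A\ \geq\ \Big(\frac{e^\tau}{1+\tau}\Big)^r\,.
\]
For each $\tau$ and $r$, this is the best lower bound that does not depend on $n$.
\end{teo}
\begin{proof}
The matrix $B=I+\tau^{-1}(A-I)$ belongs to $\cC_n$, has corank $r$, and satisfies $B(\tau\uno)=A$. Since $\Gamma(\tau,\tau)\leq\kappa$, Proposition \ref{pro comp} applied to $B$ gives
\[
\log\per A\geq\Gamma(\tau,\tau)\,\delta(B)\geq\big(\tau-\log(1+\tau)\big)\,r\,.
\]
By Lemma \ref{lem simplex}, the direct sum of $r$ copies of $Y_m(\tau\uno)$ approaches this bound as $m\to\infty$.
\end{proof}

\pausa
Combining Theorem \ref{teo main} with the usual Jensen estimate for small rank (cf. \cite{PR,AGGS}), we get the order of $\log\mu(n,r)$ in the whole range.

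\begin{cor}
For $1\leq d\leq n$ we have $(n/d)^{n/14}\leq\mu(n,n-d)\leq(n/d)^n$.
\end{cor}
\begin{proof}
Let $s=n/d$. If $s\leq e^4$, then $1-1/s\geq\frac14(1-e^{-4})\log s$ by concavity in $\log s$. Theorem \ref{teo main} then gives $\log\mu(n,n-d)\geq g\,n\,(1-1/s)\geq\frac n{14}\log s$.

Now let $s\geq e^4$. If $\rk A\leq d$ then $\per A=\|\ell_1\cdots\ell_n\|^2$, where the $\ell_i$ are forms of norm $1$ on $\C^d$. Let $\omega$ be uniformly distributed on the unit sphere of $\C^d$. Then $\E\log|\ell_i(\omega)|^2=-\sum_{k=1}^{d-1}1/k\geq-\log(ed)$. By polar coordinates and Jensen's inequality,
\[
\per A=d(d+1)\cdots(d+n-1)\ \E\prod_i|\ell_i(\omega)|^2\geq\frac{n!}{(ed)^n}\geq\Big(\frac s{e^2}\Big)^n\geq s^{n/2}\,.
\]

For the upper bound, let $m=\lfloor s\rfloor$ and take a direct sum of $d$ all-ones matrices of orders $m$ and $m+1$. The logarithm of its permanent is $d\,\big(\log m!+(s-m)\log(m+1)\big)$. This is at most $d\,s\log s$, because $m!\leq m^m$ and $\log(m+1)\leq1+\log m$.
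\end{proof}

\section{An application: redundant frames and Gaussian products}\label{sec appl}

By Eq. \eqref{eq wick}, Marcus' inequality says that $\|\ell_1\cdots\ell_n\|\geq\prod_i\|\ell_i\|$. This is Bombieri's inequality \cite{BBEM} for linear factors. It is also the product inequality for complex Gaussian variables that Arias-de-Reyna \cite{AdR} used to compute the complex linear polarization constant. Neither inequality takes into account that the factors may be linearly dependent, and Theorem \ref{teo main} supplies the optimal correction.

\pausa
Let $\mathcal F=\{f_i\}_{i\in\I_n}$ be a sequence of unit vectors that spans $\C^d$, and let
\[
\Delta(\mathcal F)=\min_{z\in\R^n_{\geq0}}\Big\|\sum_iz_i\,f_if_i^*-I_d\Big\|_2\,.
\]
This is the distance from scalability considered in \cite{CKOPW}. It vanishes exactly when the vectors can be rescaled to form a tight frame.

\begin{teo}
\begin{enumerate}
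\item With $\mathcal F$ as above and $\ell_i(\zeta)=\langle\zeta,f_i\rangle$,
\[
\|\ell_1\cdots\ell_n\|^2\ \geq\ (e/2)^{\,n-d+\Delta(\mathcal F)^2}\,.
\]
\item If $(\xi_1,\dots,\xi_n)$ is a centered circular complex Gaussian vector whose covariance matrix has rank $d$, then
\[
\E\prod_i|\xi_i|^2\ \geq\ (e/2)^{\,n-d}\ \prod_i\E|\xi_i|^2\,.
\]
\end{enumerate}
For each fixed value of $n-d\geq1$, the base $e/2$ is optimal in both inequalities.
\end{teo}
\begin{proof}
Let $A=(\langle\ell_i,\ell_j\rangle)=(f_i^*f_j)$. The matrices $D_z^{1/2}AD_z^{1/2}$ and $\sum_iz_if_if_i^*$ have the same eigenvalues, except for $n-d$ additional zeros in the first one. Hence $\delta(A)=n-d+\Delta(\mathcal F)^2$, and item 1 follows from Theorem \ref{teo main}.

Item 2 is trivial if some variance is zero. Otherwise we can normalize all variances to $1$, and then the left hand side is the permanent of a correlation matrix of corank $n-d$. Optimality follows from item 3 of Theorem \ref{teo main}.
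\end{proof}

\section{Appendix: on the inequality for two linear factors}\label{sec app}

Here we prove Theorem \ref{teo two}. The statement does not change when $\ell'$ is multiplied by a scalar of modulus one, so we assume that $0\leq a\leq1$. The case $a=0$ is trivial. If $a=1$ then $\ell=\ell'$ and the left hand side is zero. The right hand side is then non-positive, because $\|\ell^2q\|^2\geq2\|\ell q\|^2$ by Lemma \ref{lem one}.

\pausa
From now on $0<a<1$. After a unitary change of variables,
\[
\ell=\alpha\zeta_1+\beta\zeta_2\,,\qquad\ell'=\alpha\zeta_1-\beta\zeta_2\,,\qquad
\alpha=\sqrt{\tfrac{1+a}2}\,,\qquad\beta=\sqrt{\tfrac{1-a}2}\,.
\]
We must show that the Hermitian form
\[
Q(q)=4.4\,\|\ell\ell'q\|^2-2.7\,\big(\|\ell q\|^2+\|\ell'q\|^2\big)+K(q)\,,\qquad
K(q)=-\tfrac1a\Preal\langle\Pi_\ell(\ell'q),\Pi_{\ell'}(\ell q)\rangle\,,
\]
is non-negative. Decompose $q$ according to the monomial in $\zeta_3,\dots,\zeta_d$ and the total degree in $\zeta_1,\zeta_2$. The form $Q$ is additive over this decomposition. So we can assume that
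\[
q=\sum_{k=0}^hq_k\,\frac{\zeta_1^k\,\zeta_2^m}{\sqrt{k!\,m!}}\,,\qquad\text{where } m=h-k\ \text{ throughout.}
\]

\begin{lem}\label{lem formulas}
Let $\omega_k=\binom hk^{1/2}\beta^k\alpha^m$, $\ \Sigma_0=\sum_{k\ \rm even}\omega_kq_k$ and $\Sigma_1=\sum_{k\ \rm odd}\omega_kq_k$. Then
\begin{equation}\label{eq K}
K(q)=(1-a^2)(h+1)\,a^h\,\big(|\Sigma_0|^2-|\Sigma_1|^2\big)\,.
\end{equation}
Moreover, for every $B>0$ we have $Q(q)\geq\sum_kE_k\,|q_k|^2+K(q)$, where
\begin{align*}
E_k={}&4.4\,a^2-1+(1-a)(1.7-4.4\,a)\,m+\frac{1.1\,B}{k+1+B}\,(1-a)^2\,m(m-1)\\
&+(1+a)\,k\,\big(1.7+4.4\,a-1.1\,B\,(1+a)\,\chi_k\big)\,.
\end{align*}
Here $\chi_k=1$ for $k\geq2$, and $\chi_0=\chi_1=0$.
\end{lem}
\begin{proof}
If $f$ is a binary form of degree $h+1$, then
\[
\Pi_\ell f=f(-\beta,\alpha)\,(\alpha\zeta_2-\beta\zeta_1)^{h+1}\qquad\text{and}\qquad
\Pi_{\ell'}f=f(\beta,\alpha)\,(\alpha\zeta_2+\beta\zeta_1)^{h+1}\,.
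\]
The inner product of these two powers is $(h+1)!\,a^{h+1}$. Also $\ell'(-\beta,\alpha)\,\ell(\beta,\alpha)=-(1-a^2)$ and $\sqrt{h!}\ q(\pm\beta,\alpha)=\Sigma_0\pm\Sigma_1$. This gives Eq. \eqref{eq K}.

By the parallelogram law,
\[
\|\ell q\|^2+\|\ell'q\|^2=\sum_k\big(2+(1+a)k+(1-a)m\big)|q_k|^2\,.
\]
The adjoint of multiplication by $\ell\ell'=\alpha^2\zeta_1^2-\beta^2\zeta_2^2$ is $\mathcal D=\alpha^2\partial_1^2-\beta^2\partial_2^2$. Since $[\partial_j^2,\zeta_j^2]=4\zeta_j\partial_j+2$,
\[
\|\ell\ell'q\|^2=\|\mathcal Dq\|^2+\sum_k\big(1+a^2+(1+a)^2k+(1-a)^2m\big)|q_k|^2\,,
\]
where
\[
\|\mathcal Dq\|^2=\frac14\sum_{k=0}^{h-2}\Big|(1-a)\sqrt{m(m-1)}\ q_k-(1+a)\sqrt{(k+1)(k+2)}\ q_{k+2}\Big|^2\,.
\]
To the $k$-th term of this sum we apply the inequality
\begin{equation}\label{eq split}
|u-v|^2\geq\frac\rho{1+\rho}\,|u|^2-\rho\,|v|^2\qquad(\rho>0)
\end{equation}
with $\rho=B/(k+1)$. Collecting the coefficients of $|q_k|^2$ gives $E_k$.
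\end{proof}

\pausa
We take $B=1$ if $a\leq3/8$, and $B=2$ if $a>3/8$.

\begin{lem}\label{lem diag}
With this choice of $B$:
\begin{enumerate}
\item If $k$ is odd, then $E_k\geq a(1+a)$.
\item If $k\geq2$ is even, then $E_k\geq1/5$.
\item If $h\geq3$, then $E_0\geq0$.
\item If $h=2$, then $E_0+\frac38\,a^2(1-a^2)(1+a)^2\geq0$.
\item If $h=1$, then $E_0+a(1+a)(1-a^2)\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
{\it Items 1--4 for $a\leq3/8$.} Here $1.7-4.4\,a>0$, so the terms of $E_k$ that contain $m$ are non-negative and non-decreasing in the integer $m$. Hence $E_1\geq0.7+6.1\,a$, and $E_k\geq0.2+6.6\,a$ for $k\geq2$. For $h\geq2$, $E_0$ is at least its value at $m=2$, which is $14.3\,a^2-14.4\,a+3.5$. This polynomial decreases on $[0,3/8]$ and is positive at $3/8$.

\pausa
{\it Items 1 and 2 for $a>3/8$.} Put $X=(1-a)m\geq0$. For $k\geq1$, the terms of $E_k$ that contain $m$ add up to at least
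\[
\frac{2.2\,X^2}{k+3}-(3.85\,a-1.15)\,X\ \geq\ -\frac{k+3}{8.8}\,(3.85\,a-1.15)^2\ \geq\ -(k+3)(1.7\,a^2-a+0.16)\,.
\]
It follows that $E_1\geq2a^2+10.1\,a$ and that
\[
E_k\geq-0.7\,a^2+3a-1.48+k\,(0.5\,a^2+2.7\,a-0.66)\qquad\text{for } k\geq2\,.
\]
The coefficient of $k$ is positive. Thus $E_k\geq8.4\,a-2.8\geq0.35$ for $k\geq2$, and $E_k-a(1+a)\geq9.9\,a-3.46>0$ for $k\geq3$.

\pausa
{\it Items 3 and 4 for $a>3/8$.} As a function of $m=h$,
\[
E_0(m)=4.4\,a^2-1+(1-a)(1.7-4.4\,a)\,m+\tfrac{11}{15}\,(1-a)^2\,m(m-1)\,.
\]
The quadratic $E_0(3)=22\,a^2-27.1\,a+8.5$ has negative discriminant, so it is positive. If $a\leq2/3$ and $m\geq3$, then $E_0(m+1)-E_0(m)\geq(1-a)(6.1-8.8\,a)\geq0$. If $a\geq2/3$, minimizing over real $X$ gives
\[
E_0(m)\geq4.4\,a^2-1-\frac{(110\,a-29)^2}{2640}=\frac{6380\,a-484\,a^2-3481}{2640}>0\,.
\]
This proves item 3. Next, $E_0(2)=(220\,a^2-227\,a+58)/15$ is positive outside $[0.4,0.6]$, and it is always greater than $-0.04$. On $[0.4,0.6]$ the additional term in item 4 is at least $\frac38\cdot0.16\cdot0.64\cdot1.96>0.07$.

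\pausa
{\it Item 5.} For either value of $B$, the expression equals $R(a)=0.7-5.1\,a+9.8\,a^2-a^3-a^4$. If $a\leq0.35$ then $R(a)\geq0.7-5.1\,a+9.32\,a^2$, and this quadratic has discriminant $26.01-26.096<0$. On $[0.35,1]$ we have $R'(a)\geq-5.1+19.6\,a-7a^2>0$. Hence $R>0$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo two}]
If $h=0$, Lemma \ref{lem formulas} gives $Q(q)\geq3.4\,a^2|q_0|^2$. Let $h\geq1$. By the same lemma, it suffices to treat the odd and the even indices separately.

We have $\sum_{k\ \rm odd}\omega_k^2=(1-a^h)/2\leq\frac12$, and $(1-a)(h+1)a^h\leq2a\cdot h\,a^{h-1}(1-a)\leq2a$. By the Cauchy--Schwarz inequality and item 1 of Lemma \ref{lem diag},
\[
(1-a^2)(h+1)\,a^h\,|\Sigma_1|^2\leq a(1+a)\sum_{k\ \rm odd}|q_k|^2\leq\sum_{k\ \rm odd}E_k\,|q_k|^2\,.
\]

It remains to check that
\[
\sum_{k\ \rm even}E_k\,|q_k|^2+(1-a^2)(h+1)\,a^h\,|\Sigma_0|^2\geq0\,.
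\]
For $h\geq3$ this follows from items 2 and 3 of Lemma \ref{lem diag}. For $h=1$ we have $|\Sigma_0|^2=\frac{1+a}2\,|q_0|^2$, and the claim is item 5. For $h=2$ we have $\Sigma_0=\frac{1+a}2\,q_0+\frac{1-a}2\,q_2$, and \eqref{eq split} with $\rho=1$ gives
\[
3a^2(1-a^2)\,|\Sigma_0|^2\geq\tfrac38\,a^2(1-a^2)(1+a)^2\,|q_0|^2-\tfrac3{64}\,|q_2|^2\,.
\]
Items 2 and 4 complete the proof.
\end{proof}

\end{document}
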